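# The dynamic topological logic of the real line

Claude

*Autonomous unpublished manuscript*

**Abstract.** We settle the axiomatization problem for the dynamic topological logic of continuous maps of $\mathbb R$. With the operators "interior" and "next", the logic is decidable and Tower-complete, but it has no axiomatization in finitely many variables. With "henceforth" added, it is not recursively enumerable.

## 1. Introduction

A *model* consists of a topological space $X$, a continuous map $f:X\to X$, and a valuation assigning arbitrary subsets of $X$ to propositional variables. Formulas are built with Boolean connectives and three operators:
$$[\![\Box\varphi]\!]=\operatorname{int}[\![\varphi]\!],\qquad [\![\bigcirc\varphi]\!]=f^{-1}[\![\varphi]\!],\qquad [\![*\varphi]\!]=\bigcap_{n\ge0}f^{-n}[\![\varphi]\!].$$
Write $\Diamond=\neg\Box\neg$. Let $\Lambda_*$ be the set of formulas valid in all models on $\mathbb R$, and let $\Lambda_\circ$ be its $*$-free part. The problem of axiomatizing these logics goes back to Kremer and Mints [9].

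**Previous results.** Over arbitrary spaces the $*$-free logic is the decidable, finitely axiomatized system S4C of Artemov, Davoren and Nerode [1]. It is also complete for Cantor space (Mints and Zhang [10]), for $\mathbb Q$ (Kremer [8]) and for $\mathbb R^2$ (Fernández-Duque [5]).

The line is the exception. Slavnov [15] and Kremer and Mints [9] showed that $\Lambda_\circ$ properly contains S4C, and Nogin and Nogin [11] found further sound axioms. A related intuitionistic axiom appears in [3]. To my knowledge, it was not known whether $\Lambda_\circ$ is even recursively enumerable, and the best lower bound was the PSPACE-hardness inherited from S4.

Konev, Kontchakov, Wolter and Zakharyaschev proved that $\Lambda_*$ is undecidable [7], and obtained non-enumerability results for homeomorphisms [6]. For continuous maps, let $\mathrm{DTL}_1$ be the fragment in which $*$ does not occur in the scope of $\Box$. Its validities are recursively enumerable over arbitrary spaces [7] and over $\mathbb R^2$ [5].

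**New results.**

**Theorem A.** *$\Lambda_\circ$ is decidable and Tower-complete.*

**Theorem B.** *There is no $k$ such that $\Lambda_\circ$ is axiomatized over S4C by formulas with at most $k$ variables each. In particular, $\Lambda_\circ$ is not finitely axiomatizable.*

**Theorem C.** *$\Lambda_*$ is not recursively enumerable, and neither is its $\mathrm{DTL}_1$ fragment.*

The rules in Theorem B are modus ponens, substitution, and necessitation for $\Box$ and $\bigcirc$. Tower is the class of problems solvable in time bounded by a tower of twos of elementary height, and completeness is under elementary reductions [13].

**Method.** We start from the idea that Baltag, van Benthem and Li [2] use for temporal dependence logics: stamp states with their time, stratify types by temporal depth, and reduce the dynamics to a decidable static theory. (Stratified Kripke frames also occur in [5].) Time-stamping turns our problem into one about chains of maps between intervals. Our static theory is Rabin's theory of $F_\sigma$ sets [12].

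The main new step, Theorem 3, eliminates a quantifier over continuous maps. It treats a map as a two-way head moving over its target, in analogy with Shepherdson's theorem on two-way automata [14]. The lower bounds use the same analogy, in the spirit of Engelfriet's work on iterated automata [4].

## 2. Time-stamping

The *depth* of a $*$-free formula is its nesting depth of $\bigcirc$. A *chain* is a sequence of continuous maps $f_i:X_i\to X_{i+1}$ for $i<n$, with a valuation on each *level* $X_i$. Formulas of depth at most $n-i$ are evaluated on $X_i$, where $\bigcirc$ refers to $f_i$.

Put $I=[0,1]$. An *interval map* is a continuous $f:I\to I$ with $f(0)=0$ and $f(1)=1$.

**Lemma 1.** *For $\varphi$ of depth at most $n$, the following are equivalent:*

- (a) *$\varphi$ is satisfiable in a model on $\mathbb R$;*
- (b) *$\varphi$ is satisfiable at level $0$ of a chain whose levels are copies of $\mathbb R$;*
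- (c) *$\varphi$ is satisfiable at level $0$ of a chain of interval maps.*

*In (a) the satisfying point $x$ can be chosen with $x,f(x),\dots,f^n(x)$ distinct.*

*Proof.* For (a)⇒(b), repeat the model.

For (b)⇒(c), identify each level with $(0,1)$. Truth at a point depends only on the maps and valuations near that point and its successive images. So we may change each $f_i$ outside a neighbourhood of the relevant image to obtain an interval map.

For (c)⇒(a), define $\pi:[-1,2]\to I$ by $\pi(x)=|x|$ for $x\le1$ and $\pi(x)=2-x$ for $x\ge1$. It is continuous and open on $(-1,2)$. Give $4i+x$ the valuation of $\pi(x)$ at level $i$. For $i<n$ put $f(4i+x)=4(i+1)+f_i(\pi(x))$, and extend $f$ continuously to $\mathbb R$. By induction on formulas of depth at most $n-i$, the points $4i+x$ and $\pi(x)$ satisfy the same ones whenever $x\in(-1,2)$. ∎

## 3. Decidability

We use two standard results about labelled infinite binary trees.

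- Formulas of the monadic second-order logic S2S are effectively equivalent to nondeterministic parity tree automata, and emptiness of these automata is decidable [12].
- Alternating parity tree automata, even with moves that stay at the current node, can be made nondeterministic at exponential cost [16].

"Automaton" will mean nondeterministic parity tree automaton. A branch of a run is accepting if the greatest priority occurring infinitely often on it is even.

### 3.1 Presentations

For $t\in2^*$, let $I_t$ be the corresponding closed dyadic interval, and let $\mathrm{Pt}(t)$ consist of its two endpoints and its midpoint. Write $\preceq$ for the prefix order, $\mathbb D$ for the dyadic rationals in $I$, and $\nu(\alpha)$ for the real with binary expansion $\alpha\in2^\omega$.

A *picture* is a finite family $P=(P_c)_{c\in C}$ of $F_\sigma$ subsets of $I$. A *code* of $P$ is a family of sets $Z_c\subseteq2^*$ such that, for all $\alpha$ and $c$,
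$$\nu(\alpha)\in P_c\iff \alpha\text{ has only finitely many prefixes in }Z_c .$$
Every picture has a code, because every $F_\sigma$ subset of $2^\omega$ has this form.

A *grid* is an increasing homeomorphism $h:I\to I$. It *covers* $E$ if $E\subseteq h(\mathbb D)$. Every countable subset of $I$ is covered by some grid.

An automaton *presents* a class $\mathcal L$ of pictures if the following hold.

- **(P1)** Every accepted tree is a code of a member of $\mathcal L$.
- **(P2)** For each $P\in\mathcal L$ there is a countable $E\subseteq I$ such that, for every grid $h$ covering $E$, all codes of $h^{-1}P$ are accepted.

In this case $\mathcal L$ is nonempty exactly when the automaton accepts some tree.

**Lemma 2.** *Classes that are first-order definable in $(I,<,P)$ have computable presentations. Presented classes are effectively closed under intersection, forgetting components, and adding unconstrained components.*

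*Proof.* S2S can quantify over branches and can express $\nu(\alpha)\le\nu(\beta)$ and "finitely many prefixes". So it defines the set of all codes, and the set of codes of any first-order definable class. Such a class is invariant under grids, which gives (P2).

The closure properties follow from the corresponding operations on automata. For intersection, take the union of the two sets $E$. For forgetting components, note that a code of the remaining components can be extended by any codes of the forgotten ones. ∎

### 3.2 Eliminating a continuous map

**Theorem 3.** *From an automaton $\mathcal A$ presenting $\mathcal L$ one can compute an automaton presenting*
$$\langle\mathcal L\rangle=\{P: f^{-1}P\in\mathcal L\text{ for some interval map }f\}.$$

*Proof.* A *plan* assigns to each $u\in2^*$ a *target* $t_u\in2^*$ and values $a_u,m_u,b_u\in\mathrm{Pt}(t_u)$, subject to
$$t_\varepsilon=\varepsilon,\quad (a_\varepsilon,b_\varepsilon)=(0,1),\quad t_u\preceq t_{ui},$$
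$$(a_{u0},b_{u0})=(a_u,m_u),\quad (a_{u1},b_{u1})=(m_u,b_u).$$
It *describes* $f$ if, for every $u$, we have $f(I_u)\subseteq I_{t_u}$ and $f$ takes the values $a_u,m_u,b_u$ at the left end, midpoint and right end of $I_u$.

A node is an *entry* if it is the root or its target differs from its parent's. The *block* of an entry consists of that entry and its descendants with the same target. An *exit* of a block is a node outside the block whose parent is inside. A node $u$ is *flat* if $a_u=m_u=b_u$.

A plan is *proper* if each block has finitely many non-flat nodes and, for every $d$, finitely many exits $v$ with $|t_v|\le d$.

**Step 1. Every proper plan describes an interval map.**

The values of the plan define $f$ on $\mathbb D$, with $f(\mathbb D\cap I_u)\subseteq I_{t_u}$. We show that the diameter of $f(\mathbb D\cap I_u)$ tends to $0$ along every branch. This is clear if the targets on the branch grow without bound.

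Otherwise the branch eventually stays in one block. Given $d$, choose $u$ on the branch and in the block, deeper than all non-flat nodes of the block and all its exits $v$ with $|t_v|\le d$. All nodes of the block at or below $u$ carry one value $e$, and $e\in I_{t_v}$ for each exit $v$ below $u$. Hence $f(\mathbb D\cap I_u)$ lies within $2^{-d}$ of $e$.

Every point of $I$ has a neighbourhood basis consisting of intervals $I_u$, or of unions of two such intervals meeting at that point. So $f$ extends continuously to $I$.

**Step 2. Let $f$ be an interval map and let $E\subseteq(0,1)$ be countable and dense, with $f(E)\subseteq\mathbb D$. Then some proper plan describes $f\circ h$, for some grid $h$ covering $E$.**

Enumerate $E$. We construct intervals $K_u$ and targets $t_u$ such that $f(K_u)\subseteq I_{t_u}$ and $f$ maps the ends of $K_u$ into $\mathrm{Pt}(t_u)$. Start with $K_\varepsilon=I$. If $f$ is nonconstant on $K_u$, let $t_u$ be the longest word with $f(K_u)\subseteq I_{t_u}$. Otherwise let $t_u$ be the parent's target.

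To split $K_u$ into $K_{u0}$ and $K_{u1}$, let $x$ be the first element of $E$ in its interior.

- If $f(x)\in\mathrm{Pt}(t_u)$, cut at $x$.
- Otherwise $f$ is nonconstant on $K_u$, so it takes values strictly on both sides of the midpoint $\mu$ of $I_{t_u}$. The component of $K_u\setminus f^{-1}(\mu)$ containing $x$ therefore has an endpoint interior to $K_u$. Cut there.

Let $a_u,m_u,b_u$ be the values of $f$ at the left end, the cut and the right end of $K_u$. A point of $\mathrm{Pt}(t)$ that lies in $I_{t'}$, with $t\prec t'$, is an endpoint of $I_{t'}$. So the requirements are preserved, and we obtain a plan.

Every element of $E$ becomes a cut point. Suppose not, and let $x$ be the first exception. Along the branch of intervals containing $x$, it is eventually always the selected point, and the second rule always applies. From then on at most two cuts use any one target, since the component has only two endpoints. So the targets grow without bound. Then the dyadic number $f(x)$ eventually belongs to $\mathrm{Pt}(t_u)$, a contradiction.

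The cut points are therefore dense, so there is a grid $h$ with $h(I_u)=K_u$ for all $u$. It covers $E$, and the plan describes $f\circ h$.

If $u$ is non-flat, then $f(K_u)$ has diameter at least $2^{-|t_u|-1}$. The same holds if $u$ is an exit, since $f(K_u)$ then contains both the midpoint and an endpoint of $I_{t_u}$. By uniform continuity of $f\circ h$, only finitely many $f(K_u)$ have diameter above a given positive bound. So the plan is proper.

**Step 3. Traces.**

Fix a code $Z$ of a picture $P$. The *trace* of a plan labels each node $u$ with:

- a bit saying whether $u$ is an entry;
- the set $S_u$ of those $c$ for which $Z_c$ contains a word $s$ with $t_{\mathrm{parent}(u)}\prec s\preceq t_u$, where $S_\varepsilon=\emptyset$;
- the set $T_u=\{c:a_u\in P_c\}$.

Suppose the plan is proper and describes $f$. If a branch $\alpha$ has infinitely many entries, then $f(\nu(\alpha))\in P_c$ iff $c\in S_u$ for only finitely many $u$ on $\alpha$. If it has finitely many entries, then $a_u$ is eventually equal to $f(\nu(\alpha))$, so $f(\nu(\alpha))\in P_c$ iff eventually $c\in T_u$.

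Thus $f^{-1}P$ is S2S-definable from the trace alone. So we can compute an automaton $\mathcal B$, independent of $Z$, such that

> $\mathcal B$ accepts the trace of a proper plan describing $f$ iff $\mathcal A$ accepts some code of $f^{-1}P$.

**Step 4. A game for the existence of a proper plan with accepted trace.**

Properness requires certain depths to tend to infinity. We enforce this by letting an opponent demand large depths.

A position is a tuple $(t,a,b,\tau,q,\text{mode})$. Here $a,b\in\mathrm{Pt}(t)$, $\tau$ is a trace label, $q$ is a state of $\mathcal B$, and the mode is *free* or *committed*. Play starts in free mode with $(t,a,b)=(\varepsilon,0,1)$, the root label and the initial state. A round has four stages.

1. Eve may change the mode from free to committed. She picks $m\in\mathrm{Pt}(t)$, a transition $(q,\tau,q_0,q_1)$ of $\mathcal B$, and labels $\tau_0,\tau_1$. In committed mode we require $a=m=b$.
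2. Adam picks $i\in\{0,1\}$. Put $(a',b')=(a,m)$ if $i=0$, and $(a',b')=(m,b)$ if $i=1$.
3. If the mode is committed and $\tau_i$ is an entry label, Eve picks a child $s$ of $t$ with $a\in I_s$, and Adam picks $s'\succeq s$ with $a\in I_{s'}$. Otherwise $s'=t$.
4. Eve picks $t'\succeq s'$ such that $a',b'\in\mathrm{Pt}(t')$ and $\tau_i$ is the correct label for a node with target $t'$, left value $a'$ and parent target $t$.

Play continues from $(t',a',b',\tau_i,q_i)$, and the mode is reset to free if $t'\ne t$. A player who cannot move loses. Eve wins an infinite play if the states satisfy the parity condition and the play does not remain forever at one target in free mode.

*Claim. Eve has a winning strategy iff some proper plan has its trace accepted by $\mathcal B$.*

Suppose Eve has a winning strategy. Let Adam try all sequences of choices $i$, always taking $|s'|\ge j$ in round $j$. This yields a plan and an accepting run on its trace. In each block the nodes with free positions form a subtree with no infinite branch, which is finite by König's lemma. The other nodes of the block are flat, and any exit $v$ that is a child of one of them satisfies $|t_v|\ge|v|$. So the plan is proper.

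Conversely, fix a proper plan and an accepting run on its trace. For a block with target $t$, the *signature* of an exit $v$ consists of:

- the values $a_v,b_v$, and the label and state at $v$;
- the child of $t$ that is a prefix of $t_v$;
- the greatest priority on the path from the block's entry to $v$.

A block has finitely many signatures. Call an exit *rare* if only finitely many exits of that block share its signature. Each block has finitely many rare exits.

Eve keeps a node $u$ of the plan that matches the current position, and plays as the plan and the run prescribe. She commits as soon as no non-flat node of the current block and no rare exit of it lies at or below $u$. If stage 3 involves no choice, she moves to $ui$.

Otherwise $ui$ is a non-rare exit with both values equal to $a$. Eve picks the child $s$ named in its signature. Since $a$ is an endpoint of $I_s$, the extensions of $s$ whose intervals contain $a$ lie on a single branch. Infinitely many exits share the signature of $ui$. Their targets lie on this branch and, by properness, have unbounded length. So Eve can move to one of them, $v$, with $t_v\succeq s'$.

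If the play eventually stays in one block, it follows a branch of the run from then on, and Eve eventually commits. Otherwise the entries she reaches lie on one branch of the plan. Between consecutive entries, the play and this branch have the same greatest priority. In both cases she wins. This proves the Claim.

**Step 5. The presentation.**

Annotate each node $t$ of $Z$ with the membership of the three points of $\mathrm{Pt}(t)$ in the sets $P_c$. Being a correctly annotated code is S2S-definable.

On such trees, the game is the acceptance game of an alternating automaton. The automaton stores values by their positions in the current $\mathrm{Pt}(t)$. Descendants are chosen one edge at a time, the set $S$ is collected on the way, and a player who descends forever loses. The winning condition is $\omega$-regular, so a product with a deterministic word automaton turns it into a parity condition.

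Remove alternation and project away the annotation. The resulting automaton accepts exactly the codes for which some proper plan has its trace accepted by $\mathcal B$. Steps 1 and 3 give (P1).

For (P2), let $Q=f^{-1}P\in\mathcal L$, and let $E$ witness (P2) for $Q$. We may assume that $E$ is a dense subset of $(0,1)$. Let $k$ be any grid covering $f(E)$, and let $Z$ be any code of $k^{-1}P$. By Step 2, some proper plan describes $k^{-1}fh$, where $h$ covers $E$. The preimage of $k^{-1}P$ under this map is $h^{-1}Q$, and $\mathcal A$ accepts all codes of $h^{-1}Q$. So $Z$ is accepted, and $f(E)$ witnesses (P2) for $P$. ∎

### 3.3 From arbitrary valuations to pictures

Take $\Diamond$ as primitive and fix $\varphi$ of depth $n$. Let $\Phi_i$ be the set of its subformulas of depth at most $n-i$. An *$i$-type* is a subset of $\Phi_i$ respecting the Boolean connectives. For an $i$-type $s$ and an $(i+1)$-type $s'$, write $s\rhd s'$ if $\bigcirc\psi\in s\iff\psi\in s'$ for all $\bigcirc\psi\in\Phi_i$.

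A labelling $\lambda$ of $I$ by $i$-types is *coherent* if, for each $\Diamond\psi\in\Phi_i$, the set $\{x:\Diamond\psi\in\lambda(x)\}$ is the closure of $\{x:\psi\in\lambda(x)\}$. Suppose that coherent labellings $\lambda_i$ satisfy $\lambda_i(x)\rhd\lambda_{i+1}(f_i(x))$ for all $x$. By induction on formulas, they then record exactly the true formulas in the chain that they define.

Order the types linearly, and put $C_i=\{(j,s):i\le j\le n,\ s\text{ a }j\text{-type}\}$. Given a picture $P$ indexed by $C_i$ and a point $x$, define $s_n,\dots,s_i$ in turn: $s_j$ is the first $j$-type $s$ with $x\notin P_{j,s}$ and, if $j<n$, with $s\rhd s_{j+1}$. If all of these exist, put $\lambda^P(x)=s_i$.

Call $P$ *good* if $\lambda^P$ is total and coherent. This is a first-order property of $(I,<,P)$. Define:

- $\mathcal L_0$ is the class of good pictures indexed by $C_0$ with $\varphi\in\lambda^P(x)$ for some $x$.
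- $\mathcal L_{i+1}$ is the class of good pictures in $\langle\mathcal L_i'\rangle$, where $\mathcal L_i'$ is obtained from $\mathcal L_i$ by forgetting the components outside $C_{i+1}$.

**Lemma 4.** *$\varphi$ is satisfiable on $\mathbb R$ iff $\mathcal L_n\ne\emptyset$.*

*Proof.* If $\mathcal L_n\neq\emptyset$, there are pictures $P^i\in\mathcal L_i$ and interval maps $f_i$ such that $P^i$ restricts to $f_i^{-1}P^{i+1}$. Then $\lambda^{P^i}(x)\rhd\lambda^{P^{i+1}}(f_i(x))$ for all $x$, and Lemma 1 applies.

Conversely, take a chain of interval maps $f_i$ satisfying $\varphi$, and let $\lambda_i(x)$ be the true type of $x$ at level $i$. Choose a countable set $E_i$ containing a dense subset of $[\![\psi]\!]$ at level $i$, for each $\psi\in\Phi_i$. By recursion on $i$, call an $i$-type $s$ *admissible* at $x$ if:

1. for each $\Diamond\psi\in\Phi_i$, we have $\Diamond\psi\in s$ iff $\Diamond\psi\in\lambda_i(x)$, and $\psi\in s$ implies $\Diamond\psi\in s$;
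2. if $x\in E_i$, then $s=\lambda_i(x)$;
3. if $i>0$, then every $y\in f_{i-1}^{-1}(x)$ has an admissible $(i-1)$-type $s'$ with $s'\rhd s$.

By induction, the true type is always admissible.

Let $B_{i,s}$ be the set of points at which $s$ is not admissible. We claim that it is $F_\sigma$. Condition 1 fails on a finite union of open and closed sets, and condition 2 fails on a countable set. Condition 3 fails exactly on
$$f_{i-1}\Big(\bigcap_{s'\rhd s}B_{i-1,s'}\Big),$$
which by induction is a continuous image of a $\sigma$-compact set.

Put $P^i_{j,s}=(f_{j-1}\circ\dots\circ f_i)^{-1}B_{j,s}$. By condition 3 and downward induction on $i$, the type $\lambda^{P^i}(x)$ is always defined and admissible at $x$. For $\Diamond\psi\in\Phi_i$, the set $\{x:\psi\in\lambda^{P^i}(x)\}$ lies in $[\![\Diamond\psi]\!]$ by condition 1, and contains a dense subset of $[\![\psi]\!]$ by condition 2. Its closure is therefore $[\![\Diamond\psi]\!]$, so $\lambda^{P^i}$ is coherent by condition 1. Condition 2 also preserves a point labelled with $\varphi$. Hence $P^i\in\mathcal L_i$ for all $i$. ∎

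Lemma 2 and Theorem 3 compute a presentation of $\mathcal L_n$, so **$\Lambda_\circ$ is decidable**. Passing from one level to the next takes a bounded number of automata constructions, and so costs a bounded number of exponentials. The total time is a tower of height $O(|\varphi|)$. Thus $\Lambda_\circ$ is in Tower.

## 4. Intervals and walks

The language is local, so to prove the negative results we first need to make it describe a whole compact interval. With variables $D,L,R,z$, put
$$\begin{aligned}
\mathsf{Start}&=\neg z\wedge\Diamond(D\wedge R)\wedge\Box\big((\Diamond D\wedge z)\to D\big)\wedge\Box\big(D\to(z\wedge(L\vee\Box D))\big),\\
\mathsf{Link}&=\Box(z\leftrightarrow\bigcirc z),\\
\mathsf{Thin}&=\Box\Diamond\neg z,\\
\mathsf{Ends}&=D\wedge\neg(L\wedge R)\wedge\big((L\vee R)\to\Diamond\neg D\big).
\end{aligned}$$

**Lemma 5.** *Work in a model on $\mathbb R$.*

- (i) *Suppose $x$ satisfies $\mathsf{Start}\wedge\bigwedge_{i<m}\bigcirc^i\mathsf{Link}\wedge\bigcirc^m\mathsf{Thin}$. Then every neighbourhood of $x$ contains a compact interval of $D$-points with $L$ at one end and $R$ at the other.*
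- (ii) *Suppose $\mathsf{Ends}$ holds throughout a compact interval containing an $L$-point and an $R$-point. Then these are its two ends, and they are its only $L$-point and its only $R$-point.*

*Proof.* (i) Take a small open interval $U\ni x$ such that the relevant boxed formulas hold on $U$ and on its images. Pick $y\in U$ satisfying $D\wedge R$. Among the $D$-points of the closed interval between $x$ and $y$, let $K$ be the component containing $y$.

The connected set $f^m(K)$ satisfies $z\wedge\Diamond\neg z$ throughout, so it is a single point. Hence $f^m$ is constant on $\overline K$. It follows that $z$, and therefore $D$, holds on $\overline K$. So $K$ is closed and omits $x$. Its end nearest $x$ fails $\Box D$, and therefore satisfies $L$.

(ii) Interior points satisfy $\Box D$, so they satisfy neither $L$ nor $R$. No point satisfies both. ∎

We let points *display* elements of a finite set by identifying those elements with satisfiable, mutually exclusive and exhaustive Boolean formulas in fresh variables.

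All graphs below are directed and have no loops or 2-cycles. Let $\sigma$ map a compact interval $K$ to the vertices of a graph $\Gamma$. A *patch* is a subinterval on which $\sigma$ is constant or takes exactly two values, joined by an edge. We call $\sigma$ a *walk* if relatively open patches cover $K$. A walk may cross edges in either direction, and infinitely often. For finite $\Gamma$, the displayed vertices form a walk on any compact interval throughout which
$$\mathsf{Walk}(\Gamma)=\bigvee_{u\to v}\Box(u\vee v)$$
holds.

Suppose each edge $u\to v$ carries a permutation $\pi_{uv}$ of a set $S$. A *lift* of a walk $\sigma$ is a map $\mu:K\to S$ with the following property on every patch: $\mu$ depends only on $\sigma$, and if $\sigma$ takes the values $u\to v$, then the value of $\mu$ over $v$ is $\pi_{uv}$ of its value over $u$.

**Lemma 6.** *It suffices to check this property on a cover of $K$ by relatively open patches. There is exactly one lift with a prescribed value at a prescribed point.*

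*Proof.* On a patch, the property says that the function equal to $\mu$ over $u$ and to $\pi_{uv}^{-1}\mu$ over $v$ is constant. Patches are connected, so this is a local condition, and one value determines $\mu$ on the whole patch. Now extend along a finite chain of overlapping open patches covering $K$. ∎

A *height* of a walk is a lift for $S=\mathbb Z$, with every edge adding $1$.

## 5. Proof of Theorem B

Let $p,q\ge1$. Let $G$ be the path $a_0\to\dots\to a_{3p}\to b_{3q}\to\dots\to b_0$, and let $\Delta$ be the cycle $v_0\to v_1\to v_2\to v_0$. Indices of $v$ are read modulo 3. Each point displays a vertex of each graph. Let $\theta$ be the conjunction of:

- $\mathsf{Walk}(G)$, $\bigcirc\mathsf{Walk}(\Delta)$ and $\bigcirc\mathsf{Ends}$;
- $L\to a_0$, $R\to b_0$ and $(L\vee R)\to\bigcirc L$;
- all the implications $a_j\to\bigcirc v_j$ and $b_j\to\bigcirc v_j$;
- $(\Diamond a_{3p}\wedge\Diamond b_{3q})\to\bigcirc R$.

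Put
$$\Psi_{p,q}=\mathsf{Start}\wedge\mathsf{Link}\wedge\bigcirc\mathsf{Link}\wedge\bigcirc^2\mathsf{Thin}\wedge\Box(D\to\theta).$$
This formula describes a trip across an interval and back that winds $p$ times around $\Delta$ on the way out and unwinds $q$ times on the way back.

**If $p\ne q$, then $\neg\Psi_{p,q}\in\Lambda_\circ$.** Suppose $\Psi_{p,q}$ holds at a point of $\mathbb R$. Lemma 5(i) gives an interval $K$ on which $\theta$ holds, with ends displaying $a_0$ and $b_0$. By connectedness, some point of $K$ satisfies $\Diamond a_{3p}\wedge\Diamond b_{3q}$, so $f(K)$ contains an $R$-point. By Lemma 5(ii), $f(K)$ has only one $L$-point. Thus the two ends of $K$ have the same image.

Let $h$ be a height of the $\Delta$-walk on $f(K)$. Put $\iota=j$ at $a_j$-points and $\iota=j+3p-3q$ at $b_j$-points. Then $\iota-h\circ f$ is constant on each patch of the $G$-walk, and hence on $K$. Comparing the two ends gives $p=q$.

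**A finite model of $\Psi_{p,q}$.** Consider the words
$$\begin{aligned}
W_2&=o\,y,\\
W_1&=o\,\ell\,v_0\,(e_0v_1e_1v_2e_2v_0)^q\,r,\\
W_0&=o\,s\,U\,s'\,U^{\mathrm{rev}}\,s\,W_1,
\end{aligned}$$
where $U=a_0\alpha_0a_1\cdots\alpha_{3p-1}a_{3p}\,t\,b_{3q}\beta_{3q-1}\cdots b_1\beta_0b_0$. Call the letters in odd positions of $W_i$ *open* and the others *closed*.

The poset $F_i$ consists of the distinct letters of $W_i$ and a root below all of them. Each closed letter lies below its neighbours in $W_i$, read cyclically. Let $F$ be the disjoint union of $F_0,F_1,F_2$, with the up-sets as open sets.

Define $g:F\to F$ as follows. It is the identity on $F_2$, and for $i<2$ it sends the root of $F_i$ to the root of $F_{i+1}$. From $F_1$ to $F_2$ it sends $o$ to $o$ and the other letters to $y$. From $F_0$ to $F_1$ it preserves the letters of $W_1$ and sends
$$s,s'\mapsto\ell,\qquad t\mapsto r,\qquad a_j,b_j\mapsto v_j,\qquad \alpha_j,\beta_j\mapsto e_{j\bmod3}.$$
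This map is monotone, hence continuous. Use the following valuation.

- $z$ holds at all letters other than $o$.
- $D$ holds at the letters of $sUs'$ in $F_0$, and at the letters other than $o$ in $F_1$.
- $L$ holds at $s\in F_0$ and $\ell\in F_1$. $R$ holds at $s'\in F_0$ and $r\in F_1$.
- In $F_0$, the points $a_j,\alpha_j$ display $a_j$, and $b_j,\beta_j$ display $b_j$. The point $t$ displays $a_{3p}$, the point $s'$ displays $b_0$, and all others display $a_0$.
- In $F_1$, the points $v_j,e_j$ display $v_j$, and all others display $v_0$.

Each conjunct of $\Psi_{p,q}$ then holds at the root of $F_0$.

**Few variables cannot detect the mismatch.** Fix $k$, and take $p=2^k$ and $q=p+p!$. We show that $(F,g)$ validates every member of $\Lambda_\circ$ with at most $k$ variables.

Fix any valuation of $k$ variables on $F$. Two letters $a_{3i},a_{3j}$ with $0\le i<j\le p$ agree on these variables. They are maximal and have the same $g$-image, so they satisfy the same formulas in these variables.

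Repeat the factor $\alpha_{3i}a_{3i+1}\cdots a_{3j}$ of $U$ an extra $p!/(j-i)$ times, and let $W_0'$ be the resulting version of $W_0$. It contains every letter of $F_0$. Each closed letter has the same neighbours as before, except that $a_{3j}$ sometimes replaces $a_{3i}$.

Lay out $W_0'$ on each interval $(2^m,2^{m+1}]$, $m\in\mathbb Z$, using open intervals for open letters and points for closed letters. Reflect in $0$, and label $0$ by the root. This defines a surjection $\pi_0:\mathbb R\to F_0$. Define $\pi_1$ and $\pi_2$ in the same way from $W_1$ and $W_2$.

There are continuous maps $f_0,f_1$ with $\pi_1f_0=g\pi_0$ and $\pi_2f_1=g\pi_1$. They are odd functions that map each $[2^m,2^{m+1}]$ to itself and fix its ends.

- The map $f_1$ collapses the part $\ell\cdots r$ to a point.
- The map $f_0$ runs across $o$ to $\ell$, makes two return trips to $r$, makes a short excursion back into $o$, and finally runs from $\ell$ to $r$. This is possible because both halves of the pumped word $U$ now wind $q$ times.

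Continue this chain by identity maps. At each level, every sufficiently small neighbourhood of a point carries exactly the labels at or above that point's label, up to replacing $a_{3i}$ by $a_{3j}$. By induction, each point satisfies the same $*$-free formulas in the $k$ variables as its label. So a formula refuted by this valuation is refuted in a chain on $\mathbb R$, and by Lemma 1 it is not in $\Lambda_\circ$.

Thus $(F,g)$ validates S4C and all $k$-variable members of $\Lambda_\circ$. The rules preserve validity on $(F,g)$, but $\neg\Psi_{p,q}\in\Lambda_\circ$ is not valid there. ∎

## 6. Lower bounds

### 6.1 Queue machines and a clock

A *queue machine* $X$ has a finite state set $Q$, a finite alphabet $\Sigma\supseteq\{\#,0,1\}$, and a partial function $\delta:Q\times\Sigma\to Q\times\Sigma$. For $N\ge2$, the graph $\mathrm{Conf}_N(X)$ has vertex set $Q\times\Sigma^N$ and edges
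$$(q,aw)\to(q',wb)\qquad\text{where }\delta(q,a)=(q',b).$$
The initial configuration is $(q_0,\#0^{N-1})$.

The *view* of $(q,aw)$ is $(q,a)$. The graph $\mathrm{View}(X)$ has an edge $(q,a)\to(q',a')$ whenever $\delta(q,a)$ has state $q'$. We let every machine count its steps modulo 3 in its state, so these graphs have no loops or 2-cycles.

Some non-initial states may be accepting, and these lead only to accepting states. The machine *accepts $N$* if its run from the initial configuration of length $N$ reaches an accepting state.

The *clock* $\mathsf C$ is a binary counter. Apart from the step count, its states are triples $(c,d,e)$ of bits, and it starts in $(1,1,1)$.

- On reading a bit $b$, it writes $b\oplus c$ and enters $(c\wedge b,\ d,\ e\wedge\neg b)$.
- On reading $\#$, it halts if $d\ne e$. Otherwise it writes $\#$ and enters $(1,c,1)$.

A view of $\mathsf C$ is a *tick* if its symbol is $\#$ and $c=1$. Put $N^+=N2^{N-1}$, which is even.

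**Lemma 7.** *The run of $\mathsf C$ with queue length $N$ is infinite and ticks exactly at the multiples of $N^+$. Moreover, suppose a walk in $\mathrm{Conf}_N(\mathsf C)$ takes the initial configuration at a point of height $0$. Then it ticks exactly at the points whose height is divisible by $N^+$.*

*Proof.* A round of $N$ steps starting at $\#$ adds $1$ modulo $2^{N-1}$ to the stored number, and ends with $c=1$ exactly on overflow. The test at the end of the round succeeds iff the round began with $c=1$ and number zero, or with $c=0$ and a nonzero number. This proves the first statement.

Call a configuration *sound* if it contains exactly one $\#$ and its run is infinite. Soundness is preserved along edges in both directions, so it holds throughout the walk. Suppose a sound configuration first has $\#$ in front after $j\ge0$ steps, and then stores the number $v$. Give it the phase $Nv-j$ modulo $N^+$. Each edge adds $1$ to the phase, so the phase equals the height modulo $N^+$. Since all its future tests succeed, a sound configuration is a tick iff its phase is $0$. ∎

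### 6.2 One level controls the next

Fix a queue machine $M$. Each point displays a view of $\mathsf C$ or $M$, a *register* holding a symbol, and a *mode* in $\{\mathit{first},\mathit{even},\mathit{odd},\mathit{last}\}$.

Let $X\in\{\mathsf C,M\}$. A *joint state* is a formula $U=w\wedge p\wedge r\wedge\bigcirc v$, where $w$ is a view of $\mathsf C$, $p$ is a mode, $r$ is a register value and $v$ is a view of $X$. Let $\mathsf{Sweep}(X)$ be the conjunction of the following four conditions.

**(S1)** $\bigcirc\mathsf{Ends}$, $\bigcirc\mathsf{Walk}(\mathrm{View}(X))$, $L\to(\mathit{first}\wedge\bigcirc L)$, and $R\to\mathit{last}$.

**(S2)** If $\bigcirc L$ holds, then the image point displays the initial view of $X$, and the register is $\#$ at a tick and $0$ otherwise.

**(S3)** At a tick, the register equals the symbol in the view at the image point.

**(S4)** One of the following holds, for some joint states $U$ and $\tilde U=\tilde w\wedge\tilde p\wedge\tilde r\wedge\bigcirc\tilde v$ such that $w\to\tilde w$ is an edge.

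- *Move:* $\Box(U\vee\tilde U)$, where $v\to\tilde v$ is an edge and $p=\tilde p\neq\mathit{last}$. If $w$ is a tick, $\tilde r$ is the symbol that $X$ writes at $v$. Otherwise $\tilde r=r$.
- *Right turn:* $\Box((U\vee\tilde U)\wedge\bigcirc R)$, where $p\in\{\mathit{first},\mathit{even}\}$ and $\tilde p=\mathit{odd}$.
- *Left turn:* $\Box((U\vee\tilde U)\wedge\bigcirc L)$, where $p=\mathit{odd}$. If $\tilde w$ is a tick then $\tilde p=\mathit{last}$, and otherwise $\tilde p=\mathit{even}$.

The idea is that $f$ sweeps $N^+$ times across its image, and each sweep checks one cell of a queue of length $N^+$.

An *$(X,N)$-segment* is a compact interval of $D$-points, with $L$ at one end and $R$ at the other, whose displayed views are those of a walk in $\mathrm{Conf}_N(X)$ taking the initial configuration at the $L$-end.

**Lemma 8.** *In a model on $\mathbb R$, if $\mathsf{Sweep}(X)$ holds throughout a $(\mathsf C,N)$-segment $K$, then $K'=f(K)$ is an $(X,N^+)$-segment.*

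*Proof.* Cover $K$ by *charts*: relatively open intervals on each of which the formula under one of the boxes in (S4) holds.

Only a right turn connects the mode *first* with another mode. The ends of $K$ have modes *first* and *last*, so $K'$ contains an $R$-point $r'$. It also contains the image $\ell'$ of the $L$-end of $K$. By Lemma 5(ii), $\ell'$ and $r'$ are the ends of $K'$. Moreover, $f$ is constantly $r'$ on right-turn charts and constantly $\ell'$ on left-turn charts.

*Counting sweeps.* Let $h$ and $h'$ be the heights of the walks of views on $K$ and $K'$ that vanish at the $L$-ends. Then $h$ is also a height of the walk of configurations on $K$. By Lemma 7, the ticks in $K$ occur exactly where $N^+\mid h$.

Put $k=h-h'\circ f$. This function is constant on move charts. On turn charts it is greater by $1$ at $\tilde U$ than at $U$. We claim that at every point of $K$ one of the following holds:

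- $0\le k<N^+$, $k$ is even, and the mode is *first* or *even*;
- $0\le k<N^+$, $k$ is odd, and the mode is *odd*;
- $k=N^+$ and the mode is *last*.

The claim holds at the $L$-end. On each chart it holds at $U$ iff it holds at $\tilde U$. This is immediate for moves, and for right turns it follows because $N^+$ is even. On a left turn we have $k=h$, so $\tilde U$ has mode *last* exactly when its value of $k$ is divisible by $N^+$. This rules out passing between $k=-1$ and $k=0$, and gives the equivalence. The claim follows by connectedness.

Let $y(x)\in[0,1]$ be the affine coordinate of $f(x)$ in $K'$, with $\ell'$ at $0$. Put $\psi=k+y$ for even $k$, and $\psi=k+1-y$ for odd $k$. This function is continuous on every chart. It is $0$ at one end of $K$ and at least $N^+$ at the other.

So for each $0\le j<N^+$ there is a compact interval $J_j\subseteq K$ with $\psi=j$ and $\psi=j+1$ at its ends, and $j<\psi<j+1$ inside. Every chart meeting $J_j$ meets its interior, where $0<y<1$, and is therefore a move chart. Thus $k=j$ on $J_j$, and $f(J_j)=K'$.

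*Recovering the queue.* Regard the pair (view, $h'$) as a walk on $K'$, with edges $(v,t)\to(\tilde v,t+1)$. For $0\le j<N^+$, define a lift $m_j:K'\to\Sigma$ as follows. If $N^+\mid t+j$, the edge transposes the symbols read and written at $v$. Otherwise it acts trivially. The value $m_j(\ell')$ is $\#$ for $j=0$, and $0$ otherwise.

On $J_j$, the ticks occur exactly where $N^+\mid h'\circ f+j$. So by (S3) and the move rule, the register and $m_j\circ f$ are lifts of the same walk on $J_j$. By (S2) they agree at the end over $\ell'$, so by Lemma 6 they agree on all of $J_j$. By (S3) again, $m_j$ equals the symbol in the displayed view at every point of $K'$ where $N^+\mid h'+j$.

Give each point of $K'$ its displayed state and the queue
$$m_{-h'}\;m_{-h'-1}\cdots m_{-h'-N^++1},$$
with indices modulo $N^+$. This configuration has the displayed view, and it is initial at $\ell'$. Along an edge from height $t$ to $t+1$, only $m_{-t}$ can change, and it passes from the symbol read to the symbol written. It also moves from the front of the queue to the back. So we have a walk in $\mathrm{Conf}_{N^+}(X)$. ∎

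### 6.3 The reduction

Put $N_0=2$ and $N_{i+1}=N_i^+$, so that $N_{i+1}\ge2^{N_i}$. Let points also display a vertex of $\mathrm{Conf}_2(\mathsf C)$. Let $\mathsf{Base}$ say that $\mathsf{Walk}(\mathrm{Conf}_2(\mathsf C))$ holds, that this configuration has the displayed view, and that it is initial if $L$ holds. Let $\mathit{acc}$ say that the displayed state is an accepting state of $M$. Define
$$\begin{aligned}
\mathsf{Init}&=\mathsf{Start}\wedge\Box(D\to\mathsf{Base}),\\
\mathsf{Mid}&=\mathsf{Link}\wedge\Box(D\to\mathsf{Sweep}(\mathsf C)),\\
\mathsf{Top}&=\mathsf{Link}\wedge\bigcirc\mathsf{Link}\wedge\bigcirc^2\mathsf{Thin}\wedge\Box\big(D\to(\mathsf{Sweep}(M)\wedge\bigcirc(R\to\mathit{acc}))\big),\\
\Theta_n&=\mathsf{Init}\wedge\bigwedge_{i<n}\bigcirc^i\mathsf{Mid}\wedge\bigcirc^n\mathsf{Top}.
\end{aligned}$$

**Proposition 9.** *$\Theta_n$ is satisfiable on $\mathbb R$ iff $M$ accepts $N_{n+1}$.*

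*Proof.* Suppose $x$ satisfies $\Theta_n$. Lemma 5(i) and $\mathsf{Base}$ give a $(\mathsf C,N_0)$-segment $K$, so close to $x$ that all the relevant boxed conditions hold on $K$ and its images. By repeated use of Lemma 8, $f^{n+1}(K)$ is an $(M,N_{n+1})$-segment. Its $R$-end is accepting. Since $M$ is deterministic, the property "the run from here reaches an accepting state" is preserved along edges in both directions. So $M$ accepts $N_{n+1}$.

Conversely, suppose $M$ accepts $N_{n+1}$. A *standard level* for $(X,N)$ is given by an integer $T\ge1$ and a map $h:\{0,\dots,T\}\to\mathbb N$ with $h(0)=0$ and consecutive values differing by $1$. It is a copy of $\mathbb R$ with $D=[0,T]$, $L=\{0\}$ and $R=\{T\}$. A point $x$ displays the view at time $h([x])$ in the run of $X$ with queue length $N$. Here $[x]$ is the nearest element of $\{0,\dots,T\}$, with ties broken towards the smaller value of $h$.

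For level $n+1$, use $M$, take $h(s)=s$, and let $T$ be an accepting time.

Given a standard level $(T',h')$ for $(X,N^+)$, we build one for $(\mathsf C,N)$ that maps to it. List the pairs
$$(0,0),\dots,(0,T'),\ (1,T'),\dots,(1,0),\ (2,0),\ \dots,\ (N^+-1,0),\ (N^+,0),$$
and number them $0,\dots,T$. If pair number $s$ is $(k,y)$, make the following assignments.

- Put $f(s)=y$ and $h(s)=h'(y)+k$.
- The mode at $s$ is *first* if $k=0$, *last* if $k=N^+$, and the parity of $k$ otherwise.
- The register at $s$ is the symbol at position $-h(s)\bmod N^+$ in the queue of $X$ at time $h'(y)$, where the front has position $0$.

Extend $f$ linearly between integers, and constantly outside $[0,T]$. Every point $x$ copies its mode and register from $[x]$. By the tie rule $[f(x)]=f([x])$, so $x$ and $[x]$ have the same joint state.

Conditions (S1)–(S3) hold on $[0,T]$ by construction and Lemma 7. For (S4), two consecutive pairs, taken in order of increasing $h$, form a move if they have the same $k$, and a turn otherwise. This covers the non-integer points. Near an integer the joint state is constant, and every integer except $T$ belongs to a move. At $T$ the final left turn applies, since $f$ vanishes near $T$. So $\mathsf{Sweep}(X)$ holds on $D$.

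Build levels $n,\dots,0$ in this way. On level $0$, also display the whole configuration. Then replace everything to the right of $T$, including the map, by the mirror image of the part to its left. Now $D=[0,2T]$ has $L$ at both ends and $R$ in the middle, and $\mathsf{Base}$ and the sweep formula hold on it.

Finally, we make copies of this chain accumulate at $0$. At each level, place an affine copy of $[-1,\max D+1]$ on every interval $[\frac1{2j+1},\frac1{2j}]$, $j\ge1$, and make $D$ false elsewhere. Use the given maps between the $j$-th copies. Add a level $n+2$, and map the $j$-th copy at level $n+1$ to the point $\frac1{2j}$. Extend all maps linearly across the gaps, by $0$ on $(-\infty,0]$, and constantly on $[\frac12,\infty)$. They are continuous.

At level $n+2$, let $z$ hold exactly at the points $\frac1{2j}$. Define $z$ at the earlier levels by taking preimages. Then $0$ satisfies $\Theta_n$ at level $0$, and Lemma 1 applies. ∎

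### 6.4 Proofs of Theorems A and C

A queue machine simulates a deterministic Turing machine in the usual way. The queue holds the tape, $\#$ marks its end, and one round performs one step, using a buffer in the state. The simulation halts if it runs out of space. So from a Turing machine with its input we can compute, in polynomial time, a queue machine $M$ with two properties:

- if the Turing machine accepts within space $N-2$, then $M$ accepts $N$;
- if the Turing machine does not accept, then $M$ accepts no $N$.

**Theorem A.** The upper bound was proved in Section 3. For a problem in Tower, there is an $n$, elementary in the input length, such that space $N_{n+1}-2$ suffices. Proposition 9 then gives an elementary reduction to satisfiability on $\mathbb R$. Tower is closed under complement, so $\Lambda_\circ$ is Tower-hard. ∎

**Theorem C.** With a fresh variable $u$, put
$$\Theta=\mathsf{Init}\wedge u\wedge\neg{*}u\wedge{*}\big(u\to(\mathsf{Top}\vee(\mathsf{Mid}\wedge\bigcirc u))\big).$$
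This formula is in $\mathrm{DTL}_1$.

Suppose $x$ satisfies $\Theta$. Since $u$ eventually fails along the orbit of $x$, there is a first time $n$ at which $\mathsf{Top}$ holds. At all earlier times $\mathsf{Mid}$ holds, so $x$ satisfies $\Theta_n$.

Conversely, suppose $\Theta_n$ is satisfiable. By Lemma 1 it holds at a point $x$ for which $x,\dots,f^{n+1}(x)$ are distinct. Make $u$ true exactly at $x,\dots,f^n(x)$. Then $x$ satisfies $\Theta$.

By Proposition 9, $\neg\Theta\in\Lambda_*$ iff the Turing machine does not accept. Non-acceptance is not recursively enumerable, which proves the theorem. ∎
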